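\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}\newcommand{\sX}{\mathsf X}
\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\res}{\operatorname{res}}\newcommand{\fie}{\varphi}

\begin{document}
\title{\textbf{Twisted cycles and Koszul modules over elliptic curves}}
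\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In even genus, the Prym--Green conjecture predicts that a square matrix attached to a general curve with a torsion line bundle is invertible. Aprodu, Farkas, Raicu and Suciu proposed a counterpart in linear algebra, the second divisorial case of the vanishing of Koszul modules. Both statements have exceptions, and both are open in general.

We show that the analogous statement for Koszul modules over an elliptic curve holds in every rank, with no exception. The proof degenerates the base to a cycle of twisted rational curves, on which the determinant becomes a characteristic polynomial. We deduce a decomposition of the middle syzygies of an elliptic normal curve. This is a linearized form of the Prym--Green conjecture; the conjecture itself is not proved here.
\end{abstract}

\section{Introduction}
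A curve of level $r$ is a smooth curve $C$ with a line bundle $\eta$ of order $r$. Chiodo \cite{Ch} compactified the moduli of such roots by means of twisted curves, on whose components a line bundle may have fractional degree. We apply the same device to vector bundles, in order to study a question raised by the syzygies of level curves.

We work over $\CC$ and fix an integer $n\ge3$.

\subsection{Paracanonical curves: a square matrix}
Let $C$ have genus $g=2n$. The Prym--Green conjecture, due to Farkas and Ludwig \cite{FL} for $r=2$ and to Chiodo, Eisenbud, Farkas and Schreyer \cite{CEFS} in general, predicts that a general curve of level $r$ satisfies
\begin{equation}\label{eq:PG}
K_{n-2,1}(C,\omega_C\otimes\eta)=0 .
\end{equation}
This group is the kernel of a square matrix, and its vanishing means that the minimal resolution of the paracanonical curve is pure.

The odd genus counterpart was proved by Farkas and Kemeny \cite{FK1,FK2}. In even genus, the conjecture has been checked by computer in low genus \cite{CEFS}, and for $r=2$ and $20\le g\le30$ by Payne and Willwacher \cite{PW}. For $r=2$ it fails in genus $8$ \cite{CFVV} and in genus $16$ \cite{Tr}. For large $n$, the vanishing \eqref{eq:PG} is not known even for a general $\eta\in\Pic^0C$.

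\subsection{Koszul modules: the second divisorial case has exceptions}
Given a vector space $V$ and a subspace $K\subset\wedge^2V$, the degree $q$ part $W_q(V,K)$ of the Koszul module is the cokernel of
\begin{align*}
K\otimes\Sym^qV&\longrightarrow\ker\big(V\otimes\Sym^{q+1}V\to\Sym^{q+2}V\big),\\
(v\wedge w)\otimes f&\longmapsto w\otimes vf-v\otimes wf .
\end{align*}
This map is square in two cases:
$$(\dim V,\dim K,q)=(n,\,2n-3,\,n-3)\qquad\text{and}\qquad(n+1,\,2n,\,n-3).$$
In the first case, Aprodu, Farkas, Papadima, Raicu and Weyman determined exactly when it is invertible, and derived a new proof of Voisin's theorem on canonical syzygies \cite{AFPRW1,AFPRW2}. In the second case, Aprodu, Farkas, Raicu and Suciu conjecture that it is invertible for general $K$ when $n\ge5$ \cite[Conj.~1.7]{AFRS}. They observe that it is never invertible for $n=4$, and they give computational evidence of the same failure for $n=8$. They also point out the parallel with the genera $8$ and $16$ above.

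\subsection{Over an elliptic curve: the exceptions disappear}
Let $\cU$ be a vector bundle of rank $n$ on a curve. A morphism $\fie\colon\cK\to\wedge^2\cU$ induces, by the same formula, a morphism
$$\delta_\fie\colon\cK\otimes S(\cU)\to Z(\cU),$$
where
$$S(\cU)=\Sym^{n-3}\cU,\qquad Z(\cU)=\ker(\cU\otimes\Sym^{n-2}\cU\to\Sym^{n-1}\cU).$$
When $K$ contains a decomposable element, the second divisorial case concerns the global sections of $\delta_\fie$ on $\PP^1$, with $\cU$ of degree $1$ and $\cK$ of rank $2n-1$ and degree $0$ (Example \ref{exa:P1}). Our main result solves the corresponding problem in genus one.

\medskip
\noindent\textbf{\ref{thm:main} Theorem.} {\it Let $d$ be an integer prime to $n$, and let $e$ be an even integer with $e\le 2d(2n-1)/n-2$. On a general elliptic curve $E$, let $\cU$ be a stable bundle of rank $n$ and degree $d$, let $\cK$ be a general bundle of rank $2n-1$ and degree $e$, and let $\fie\colon\cK\to\wedge^2\cU$ be general.
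\begin{enumerate}
\item[I.] The morphism $\delta_\fie$ is surjective, and its kernel is semistable of slope $e/2-d$.
\item[II.] For a line bundle $M$ on $E$, the map
$$H^0(E,\cK\otimes S(\cU)\otimes M)\to H^0(E,Z(\cU)\otimes M)$$
is injective if $\deg M<d-e/2$ and surjective if $\deg M>d-e/2$. It is bijective for all but finitely many $M$ of degree $d-e/2$.
\end{enumerate}}

For $(d,e)=(1,0)$ and $\deg M=1$, the matrix in (II) has the same size as the one on $\PP^1$. It is generically invertible for every $n$, including $n=4$ and $n=8$.

The proof uses a degeneration of $E$ to a cycle of rational curves. We want $\cU$ to be projectively trivial on each component. On an ordinary cycle this would force $n$ to divide $d$, but on a twisted cycle with stabilizers $\pmb\mu_n$ it is possible for every $d$. We then arrange that at most two of the $2n-1$ components of $\fie$ vary along each rational curve. The other $2n-3$ fall under the first divisorial case. It follows that the kernel of $\delta_\fie$ is flat up to a twist, and its sections are eigenvectors of a monodromy operator.

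\subsection{Consequences for syzygies, and what remains open}
Let $\Gamma$ be a genus one curve embedded by a line bundle $L$ of degree $2n-1$, with $n\ge4$. For $c\in\Pic^2\Gamma$, set $V_c=H^0(\Gamma,L\otimes c^{-1})$. Each reduced divisor $D\in|c|$ spans a secant line, and restricting syzygies to this line gives a map
$$\res_D\colon K_{n-2,1}(\Gamma,L)\to\wedge^{n-3}V_c .$$

\noindent\textbf{\ref{thm:syz} Theorem.} {\it Let $\Gamma$, $L$ and $c_1,\dots,c_{2n-1}$ be general, and let $\rho_i$ be a general linear combination of the maps $\res_D$ with $D\in|c_i|$. Then
$$(\rho_i)\colon K_{n-2,1}(\Gamma,L)\to\bigoplus_{i=1}^{2n-1}\wedge^{n-3}V_{c_i}$$
is an isomorphism.}

\medskip
The union of $\Gamma$ and $2n-1$ secant lines is a limit of paracanonical curves of genus $2n$. If each $\rho_i$ could be taken to be a \emph{single} map $\res_{D_i}$, then \eqref{eq:PG} would follow for general $\eta$ and for all large levels (Proposition \ref{pro:PG}). That was the aim of this work, and we have not achieved it. In particular, we prove no new case of the Prym--Green conjecture or of \cite[Conj.~1.7]{AFRS}.

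The ingredients taken from earlier work are the following. The only vanishing theorem for Koszul modules that we use is that of \cite{AFPRW1,AFPRW2}. The bundle $\cU$ on the twisted cycle is modelled on the classical description of stable bundles on an elliptic curve by Heisenberg groups \cite{At,Od}. The syzygies of Section \ref{sect:syz} are those of Green and Lazarsfeld \cite{GL}; their variation over $\Pic\Gamma$ was studied by von Bothmer and Hulek \cite{BH}.

\subsection{Structure of the paper}
Section \ref{sect:prelim} collects what we need about Koszul maps and twisted cycles. In Section \ref{sect:cycle} we construct the degenerate object and compute its cohomology. In Section \ref{sect:smooth} we smooth it and prove Theorem \ref{thm:main}. Section \ref{sect:syz} treats elliptic normal curves.

\section{Terminology and preliminaries}\label{sect:prelim}
\subsection{Koszul maps}
Let $U$ be a vector space of dimension $n$. Then
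\begin{equation}\label{eq:dim}
\dim S(U)=\binom{2n-4}{n-3},\qquad \dim Z(U)=(n-2)\binom{2n-3}{n-1}=(2n-3)\dim S(U).
\end{equation}

\begin{defn}
A linear map $\fie\colon K\to\wedge^2U$ is \emph{nonresonant} if, for every two-dimensional quotient $U\to Q$, the composite $K\to\wedge^2Q$ is nonzero. Since the Grassmannian is proper, this is an open condition on $\fie$.
\end{defn}

\begin{theor}[Aprodu, Farkas, Papadima, Raicu, Weyman \cite{AFPRW1,AFPRW2}]\label{thm:AFPRW}
If $\fie$ is nonresonant, then $\delta_\fie\colon K\otimes S(U)\to Z(U)$ is surjective.\qed
\end{theor}

We use it through the following consequence.

\begin{lem}\label{lem:split}
Let $\fie\colon\cK'\oplus\cG\to\wedge^2\cU$ be a morphism of vector bundles, where $\cU$ has rank $n$ and $\cK'$ has rank $2n-3$. Assume that the restriction of $\fie$ to $\cK'$ is nonresonant on every fibre. Then $\delta_\fie$ is surjective, and the projection $\ker\delta_\fie\to\cG\otimes S(\cU)$ is an isomorphism.
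\end{lem}
\begin{proof}
By Theorem \ref{thm:AFPRW} and \eqref{eq:dim}, the restriction of $\delta_\fie$ to $\cK'\otimes S(\cU)$ is an isomorphism onto $Z(\cU)$.
\end{proof}

\begin{exa}[the second divisorial case and $\PP^1$]\label{exa:P1}
On $\PP^1$ take $\cU=\cO(1)\oplus\cO^{n-1}$. Let $V=H^0(\cU)$, of dimension $n+1$, and let $x,y$ be a basis of $H^0(\cO(1))$. We have $H^0(\Sym^j\cU)=\Sym^jV$, and the module $\bigoplus_jH^0(\cO(1)\otimes\Sym^j\cU)$ is the ideal $(x,y)$ of $\Sym V$. The only relation of this ideal is $x\otimes y-y\otimes x$. Hence
$$H^0(\wedge^2\cU)=\wedge^2V/\langle x\wedge y\rangle,\qquad H^0(Z(\cU))=W_{n-3}(V,\langle x\wedge y\rangle).$$
A subspace $K\subset\wedge^2V$ of dimension $2n$ containing $x\wedge y$ therefore gives a morphism $\fie\colon\cO^{2n-1}\to\wedge^2\cU$, and $W_{n-3}(V,K)$ is the cokernel of $H^0(\delta_\fie)$. This example serves only as motivation.
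\end{exa}

\subsection{Twisted cycles}
Let $u\ge1$. Take copies $Y_0,\dots,Y_u$ of $\operatorname{Proj}\CC[x,y]$, and write $0=\{y=0\}$ and $\infty=\{x=0\}$. Let $Y$ be the cycle obtained by glueing $\infty\in Y_c$ to $0\in Y_{c+1}$, with indices modulo $u+1$.

A representation of $\pmb\mu_n$ is a vector space graded by $\ZZ/n\ZZ$, and we call the degree of a homogeneous vector its \emph{weight}. Give $x$ weight $0$ and $y$ weight $1$. Then $\pmb\mu_n$ acts on $Y$, freely away from the nodes. At a node, the coordinates $x/y$ and $y/x$ of the two branches have opposite weights. So
$$\sX=[Y/\pmb\mu_n]$$
is a balanced twisted curve of genus one \cite{AV}. Its coarse space is not stable, which is allowed in \cite{Ol}.

Vector bundles on $\sX$ are equivariant vector bundles on $Y$, and we have
$$H^i(\sX,\cF)=H^i(Y,\cF)^{\pmb\mu_n},\qquad\deg_{\sX}\cF=\tfrac1n\deg_Y\cF .$$
The invariant form $d\log(y/x)$ trivializes $\omega_Y$. Therefore
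\begin{equation}\label{eq:serre}
H^1(\sX,\cF)\cong H^0(\sX,\cF^\vee)^\vee .
\end{equation}

For a graded vector space $W$, write $W(a)$ for the equivariant bundle $W\otimes\cO(a)$ on a component of $Y$. Its fibre at $0$ is $Wx^a$, which has the weights of $W$. Its fibre at $\infty$ is $Wy^a$, where the weights are raised by $a$. We build bundles on $\sX$ by glueing direct sums of such bundles along weight-preserving isomorphisms of their fibres.

\begin{defn}
A bundle $\cF$ on $\sX$ is \emph{flat} if its restriction to each $Y_c$ has the form $W_c(0)$. In this case, transport along constant sections once around the cycle is a weight-preserving automorphism of the fibre at a node, the \emph{monodromy}. For $\lambda\in\CC^\times$, let $N_\lambda$ be the flat line bundle of weight $0$ and monodromy $\lambda$.
\end{defn}

\begin{lem}\label{lem:flat}
If $\cF$ is flat, then $H^0(\sX,\cF)$ is the space of vectors of weight $0$ fixed by the monodromy. In particular, $H^0(\sX,\cF\otimes N_\lambda)=0$ for all but finitely many $\lambda$.
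\end{lem}
\begin{proof}
A section is constant on each component, and it is invariant exactly when its values have weight $0$. A nonzero section of $\cF\otimes N_\lambda$ exists only if $\lambda^{-1}$ is an eigenvalue of the monodromy of $\cF$.
\end{proof}

\section{A Koszul map on a twisted cycle}\label{sect:cycle}
\subsection{A cyclic sequence of bivectors}
Let $U$ have a basis $e_i$ indexed by $\ZZ/n\ZZ$, with $e_i$ of weight $i$. Let $\sigma$ be the shift $e_i\mapsto e_{i+1}$. For $t\in\CC^\times$ and $m\in\ZZ$, set
\begin{equation}\label{eq:h}
h_m=\sum_{\substack{i+j=m\\0<j-i<n}}t^{(j-i)^2}\,e_i\wedge e_j ,
\end{equation}
where $i$ and $j$ run over the integers. The bivector $h_m$ has weight $m$. Translating the pair $(i,j)$ by $(1,1)$ and by $(n,n)$, we get
\begin{equation}\label{eq:shift}
\sigma(h_m)=h_{m+2},\qquad h_{m+2n}=h_m .
\end{equation}

Let $H$ be the graded space with basis $k_m$ indexed by $\ZZ/2n\ZZ$, with $k_m$ of weight $m$. Let $h\colon H\to\wedge^2U$ send $k_m$ to $h_m$. For $c\in\ZZ$, put
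$$K_c=\langle k_m\mid m\ne2c\rangle,\qquad K'_c=\langle k_m\mid m\ne2c-2,\,2c-1,\,2c\rangle .$$
These subspaces depend only on $c$ modulo $n$. They have dimensions $2n-1$ and $2n-3$, and $K'_c\subset K_{c-1}\cap K_c$.

\begin{lem}\label{lem:window}
For general $t$, the restriction of $h$ to $K'_c$ is nonresonant for every $c$.
\end{lem}
\begin{proof}
By \eqref{eq:shift} it suffices to treat $c=0$, that is, the bivectors $h_1,\dots,h_{2n-3}$.

Put $w(i)=2i(i-n+1)$. For $i+j=m$ we have
$$(j-i)^2=w(i)+w(j)+2(n-1)m-m^2 .$$
Note that $w(i)\le0$ for $0\le i\le n-1$, whereas $w(i)>0$ for all other integers. Let $\bar\imath\in\{0,\dots,n-1\}$ be the residue of $i$. Then $w(i)>w(\bar\imath)$ unless $i=\bar\imath$. In the basis $f_i=t^{w(i)}e_i$, with $0\le i\le n-1$, we obtain
$$t^{m^2-2(n-1)m}\,h_m=\sum_{\substack{i+j=m\\0\le i<j\le n-1}}f_i\wedge f_j\ +\ (\text{terms divisible by }t).$$
Nonresonance is open, and it is unaffected by changes of basis in $U$ and in $K'_0$. So it is enough to prove it for the bivectors $h^0_m$ given by the first sum.

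A two-dimensional quotient of $U$ is given by two independent linear forms $\alpha,\beta$. Write $\alpha_i=\alpha(f_i)$ and $\beta_i=\beta(f_i)$. Let $a$ and $b$ be the least indices with $\alpha_a\ne0$ and $\beta_b\ne0$. After changing the pair $\alpha,\beta$, we may assume $a<b$. Then $1\le a+b\le2n-3$.

Consider a pair $i<j$ with $i+j=a+b$. If $i<a$, then $\alpha_i=\beta_i=0$. If $i>a$, then $i<j<b$, so $\beta_i=\beta_j=0$. Hence only the pair $(a,b)$ contributes, and
$$(\alpha\wedge\beta)(h^0_{a+b})=\alpha_a\beta_b\ne0 .\qedhere$$
\end{proof}

From now on, $t$ is fixed as in the lemma.

\subsection{The bundles}\label{sect:bundles}
Let $d$ be prime to $n$, and let $e$ be even with $e\le2d(2n-1)/n-2$. Set
\begin{equation}\label{eq:u}
u=d(2n-1)-ne/2 .
\end{equation}
The assumptions on $e$ give
\begin{equation}\label{eq:ucond}
u\ge n,\qquad u+d\equiv0\pmod n .
\end{equation}
On the twisted cycle $\sX$ with components $Y_0,\dots,Y_u$, we define $\cU$, $\cK$ and $\fie$ one component at a time. We also identify their fibres at $0$ and $\infty$ with some of the spaces above.

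\medskip\noindent\textbf{The components $Y_c$ for $1\le c\le u$.}
Let $G_c$ have a basis $g',g''$ of weights $2c-1$ and $2c$. We set
$$\cU=U(0),\qquad\cK=K'_c(0)\oplus G_c(-1).$$
On $K'_c(0)$ the morphism $\fie$ is the constant map $h$. On $G_c(-1)$ it is given by
$$g'\mapsto x\,h_{2c-1}+y\,h_{2c-2},\qquad g''\mapsto x\,h_{2c}+y\,h_{2c-1}.$$
It is equivariant, because $y$ has weight $1$.

The fibres of $\cU$ are equal to $U$. We identify the fibres of $\cK$ with $K_{c-1}$ at $0$ and with $K_c$ at $\infty$, using the inclusion of $K'_c$ and the rules
\begin{align*}
g'x^{-1}&=k_{2c-1},& g''x^{-1}&=k_{2c}&&\text{at }0,\\
g'y^{-1}&=k_{2c-2},& g''y^{-1}&=k_{2c-1}&&\text{at }\infty .
\end{align*}
These identifications preserve weights, and under them $\fie$ becomes $h$ at both points.

\medskip\noindent\textbf{The component $Y_0$.}
We set
$$\cU=U(d),\qquad\cK=K_u(2d),\qquad\fie=h\otimes\mathrm{id}.$$
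At $0$, we identify the fibres with $U$ and $K_u$ by setting $x=1$. At $\infty$, we use
$$e_iy^d=e_{i+d},\qquad k_my^{2d}=k_{m+2d}.$$
This preserves weights. It identifies the fibre of $\cK$ with $K_{u+d}$, which equals $K_0$ by \eqref{eq:ucond}. By \eqref{eq:shift}, the morphism $\fie$ again becomes $h$.

\medskip
At each node, the two branches now carry the same triple $(U,K_c,h)$. So the data glue to a morphism $\fie\colon\cK\to\wedge^2\cU$ on $\sX$. The ranks of $\cU$ and $\cK$ are $n$ and $2n-1$, and
\begin{equation}\label{eq:deg}
\deg\cU=d,\qquad\deg\cK=\frac{2d(2n-1)-2u}{n}=e .
\end{equation}

\subsection{Their cohomology}
\begin{pro}\label{pro:special}
The data of \S\ref{sect:bundles} have the following properties.
\begin{enumerate}
\item[I.] $H^0(\sX,\cU^\vee\otimes\cU)=\CC$.
\item[II.] $H^1(\sX,\cK^\vee\otimes\wedge^2\cU)=0$.
\item[III.] The morphism $\delta_\fie$ is surjective. If $\cR$ is its kernel, there is a line bundle $M$ on $\sX$ of degree $d-e/2$ with $H^0(\sX,\cR\otimes M)=0$.
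\end{enumerate}
\end{pro}
\begin{proof}
For (I), note that $\cU^\vee\otimes\cU$ is flat, with monodromy given by conjugation by $\sigma^d$. The endomorphisms of $U$ of weight $0$ are diagonal. Since $d$ is prime to $n$, those commuting with $\sigma^d$ are scalar. Now apply Lemma \ref{lem:flat}.

For (II), by \eqref{eq:serre} we must show that every morphism $\theta\colon\wedge^2\cU\to\cK$ vanishes. For $1\le c\le u$, the bundle $\wedge^2\cU$ is trivial on $Y_c$. So the component of $\theta$ in $G_c(-1)$ is zero, and $\theta$ is a constant map $\wedge^2U\to K'_c\subset H$ there. By the glueing, this map to $H$ does not depend on $c$. Its image lies in $K'_1\cap\dots\cap K'_u$. This intersection is zero: as $u\ge n$, the omitted indices $2c-2,2c-1,2c$ cover $\ZZ/2n\ZZ$. Finally, $\theta$ is constant on $Y_0$ and vanishes at the nodes, so it vanishes there too.

For (III), Lemma \ref{lem:window} allows us to apply Lemma \ref{lem:split} on every component; on $Y_0$ we use $K'_u\subset K_u$. Thus $\delta_\fie$ is surjective, $\cR$ is a vector bundle, and there are equivariant isomorphisms
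$$\cR|_{Y_c}\cong\big(G_c\otimes S(U)\big)(-1)\quad(1\le c\le u),\qquad
\cR|_{Y_0}\cong\big((K_u/K'_u)\otimes S(U)\big)\big((n-1)d\big).$$

We look for an equivariant line bundle $M_1$ of degree $1$ on each of $Y_1,\dots,Y_u$ and of degree $-(n-1)d$ on $Y_0$. Choose the linearizations successively so that the weights agree at the nodes. They also agree at the last node, because the sum of the degrees is
$$u-(n-1)d=n(d-e/2),$$
a multiple of $n$. So $M_1$ exists, and it has degree $d-e/2$ on $\sX$.

The bundle $\cR\otimes M_1$ is flat. By Lemma \ref{lem:flat}, we can take $M=M_1\otimes N_\lambda$ for general $\lambda$.
\end{proof}

\section{Smoothing the cycle}\label{sect:smooth}
\subsection{The parameter space}
Fix $d$ and $e$ as above. Consider quadruples $(E,\cU,\cK,M)$, where $E$ is an elliptic curve and $\cU,\cK,M$ are bundles on $E$ of ranks $n,\,2n-1,\,1$ and degrees $d,\,e,\,d-e/2$. They form a smooth irreducible algebraic stack, because the stack of bundles of given rank and degree on a smooth curve is smooth and irreducible.

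Restrict to the open substack where $\cU$ is stable and $H^1(E,\cK^\vee\otimes\wedge^2\cU)=0$. Over it, the morphisms $\fie\colon\cK\to\wedge^2\cU$ form a vector bundle. We denote its total space by $\mathsf P$. The proof below shows that $\mathsf P$ is nonempty, and it is then irreducible. The word ``general'' refers to $\mathsf P$.

We use the following results of Atiyah \cite{At}. On an elliptic curve, an indecomposable bundle of coprime rank and degree is stable. Two such bundles with the same rank and degree differ by a line bundle of degree $0$. A general bundle of degree $0$ is a direct sum of general line bundles of degree $0$.

For $N\in\Pic^0E$, replacing $(\cU,\cK,M)$ by $(\cU\otimes N,\ \cK\otimes N^{2},\ M\otimes N^{1-n})$ does not change $\delta_\fie\otimes M$. So no generality assumption on the stable bundle $\cU$ is needed.

\subsection{The maximal rank theorem}
\begin{theor}\label{thm:main}
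Let $d$ be an integer prime to $n$, and let $e$ be an even integer with $e\le 2d(2n-1)/n-2$. On a general elliptic curve $E$, let $\cU$ be a stable bundle of rank $n$ and degree $d$, let $\cK$ be a general bundle of rank $2n-1$ and degree $e$, and let $\fie\colon\cK\to\wedge^2\cU$ be general.
\begin{enumerate}
\item[I.] The morphism $\delta_\fie$ is surjective, and its kernel is semistable of slope $e/2-d$.
\item[II.] For a line bundle $M$ on $E$, the map
$$H^0(E,\cK\otimes S(\cU)\otimes M)\to H^0(E,Z(\cU)\otimes M)$$
is injective if $\deg M<d-e/2$ and surjective if $\deg M>d-e/2$. It is bijective for all but finitely many $M$ of degree $d-e/2$.
\end{enumerate}
\end{theor}
\begin{proof}
\emph{Step 1. Deformation.} By \cite{Ol}, the stack of balanced twisted curves is smooth and its nodes can be smoothed. So $\sX$ is the special fibre of a twisted curve $\mathcal X$ over $\CC[[s]]$ whose generic fibre is a smooth curve of genus one.

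Direct image to the coarse space is exact and commutes with base change \cite{AV}. Hence coherent sheaves on $\sX$ have no $H^2$, and the usual theorems on semicontinuity and base change hold on $\mathcal X$. In particular, the bundles $\cU$, $\cK$ and $M$ of Proposition \ref{pro:special} lift to all infinitesimal neighbourhoods of $\sX$. They then lift to $\mathcal X$, by Grothendieck's existence theorem for tame stacks \cite[Appendix]{AV}. By Proposition \ref{pro:special}(II), the morphism $\fie$ lifts too.

Let $E$ be the geometric generic fibre, with a choice of origin. Degrees are constant in the family, since the $n$th power of any line bundle descends to the coarse space. By \eqref{eq:deg}, the bundles on $E$ have the required degrees. By semicontinuity and Proposition \ref{pro:special}, on $E$:
\begin{itemize}
\item the bundle $\cU$ is simple, hence stable;
\item the group $H^1(\cK^\vee\otimes\wedge^2\cU)$ vanishes;
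\item the morphism $\delta_\fie$ is surjective, and $\cR=\ker\delta_\fie$ satisfies $H^0(\cR\otimes M)=0$.
\end{itemize}
The first two properties give a point of $\mathsf P$. The third is an open condition on $\mathsf P$, so it holds at a general complex point.

\smallskip
\emph{Step 2. Semistability.} Take such a point. The bundles $S(\cU)$ and $Z(\cU)$ have slopes $(n-3)d/n$ and $(n-1)d/n$. Let $b$ be the rank of $S(\cU)$. By \eqref{eq:dim}, the bundle $\cR$ has rank $2b$ and degree
$$b\Big(e+\frac{(2n-1)(n-3)-(2n-3)(n-1)}{n}\,d\Big)=b(e-2d).$$
So $\cR\otimes M$ has degree $0$. A subsheaf of positive degree would have a nonzero section by Riemann--Roch. Therefore $\cR$ is semistable, which proves (I).

\smallskip
\emph{Step 3. Maximal rank.} The map in (II) has kernel $H^0(\cR\otimes M)$, and its cokernel embeds in $H^1(\cR\otimes M)$. By semistability, the first group vanishes when $\cR\otimes M$ has negative degree, and the second when it has positive degree. In degree $0$ the two groups have the same dimension. They vanish for one $M$, hence outside a finite subset of the curve $\Pic^{d-e/2}E$.
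\end{proof}

\section{Syzygies of elliptic normal curves}\label{sect:syz}
In this section $n\ge4$, the curve $\Gamma$ is smooth of genus one, $L$ is a line bundle of degree $2n-1$ on $\Gamma$, and $V=H^0(\Gamma,L)$.

\subsection{Restriction to secant lines}
Let $I_2\subset\Sym^2V$ be the space of quadrics containing $\Gamma$. We use the standard description
\begin{equation}\label{eq:K}
K_{n-2,1}(\Gamma,L)=\ker\big(\wedge^{n-3}V\otimes I_2\to\wedge^{n-4}V\otimes\Sym^3V\big).
\end{equation}
The Betti numbers of elliptic normal curves \cite[Ch.~6]{Ei} give
\begin{equation}\label{eq:betti}
\dim K_{n-2,1}(\Gamma,L)=(n-2)\binom{2n-2}{n-1}-\binom{2n-3}{n-3}=(2n-1)\binom{2n-3}{n-3}.
\end{equation}

Let $D=p+q$ be a reduced divisor of class $c\in\Pic^2\Gamma$. Trivialize $L$ at $p$ and $q$, so that these points define vectors of $V^\vee$. A quadric $Q\in I_2$ satisfies $Q(\alpha p+\beta q)=\alpha\beta\,Q(p,q)$ for a scalar $Q(p,q)$. For an element $\sum\omega_j\otimes Q_j$ of \eqref{eq:K}, put
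$$\res_D\Big(\sum\omega_j\otimes Q_j\Big)=\sum Q_j(p,q)\,\omega_j .$$
Evaluating the equation \eqref{eq:K} at $\alpha p+\beta q$ shows that this element is killed by contraction with $p$ and with $q$. So it lies in $\wedge^{n-3}H^0(L(-D))$. Dividing by an equation of $D$, we obtain
$$\res_D\colon K_{n-2,1}(\Gamma,L)\to\wedge^{n-3}V_c,\qquad V_c=H^0(L\otimes c^{-1}).$$
This map is well defined up to a scalar. Note that $\dim V_c=2n-3$.

\subsection{The comparison with the Koszul map}
Put $E=\Pic^n\Gamma$. Let $\cA$ be a Poincar\'e bundle on $\Gamma\times E$ whose restrictions $\cA_p$ to the curves $\{p\}\times E$ have degree $0$. With $\pi$ the projection to $E$, set
$$\cU=(\pi_*\cA)^\vee,\qquad\cB=\pi_*(L\otimes\cA^{-1}),\qquad\cB_c=\pi_*(L\otimes c^{-1}\otimes\cA^{-1}),\qquad M=\det\cB^\vee .$$
The three direct images are Picard bundles. They are stable of degree $-1$ and of ranks $n$, $n-1$ and $n-3$ (see \cite{Mu}). Thus $\cU$ is stable of degree $1$, and $\deg M=1$.

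For $D=p+q\in|c|$, the line bundle $P_c=\cA_p^{-1}\otimes\cA_q^{-1}$ depends only on $c$. It runs through $\Pic^0E$ as $c$ varies. Restriction to $D$ gives an exact sequence $0\to\cB_c\to\cB\to\cA_p^{-1}\oplus\cA_q^{-1}\to0$, hence an isomorphism
\begin{equation}\label{eq:det}
\det\cB_c^\vee\cong P_c\otimes M .
\end{equation}
Any two such isomorphisms differ by a scalar. Evaluation at $p$ and $q$ also gives a morphism
$$h_D\colon P_c\to\wedge^2\cU,\qquad h_D(v,v')=v(p)v'(q)-v(q)v'(p)\quad\text{for }v,v'\in H^0(\Gamma,A),\ A\in E .$$

\begin{lem}\label{lem:span}
The morphisms $h_D$, for reduced $D\in|c|$, span $\operatorname{Hom}(P_c,\wedge^2\cU)$.
\end{lem}
\begin{proof}
The bundle $\wedge^2\cU$ is semistable of degree $n-1$, so this space has dimension $n-1$. Let $\iota$ be the involution of $\Gamma$ defined by $|c|$. Choose $A$ and $v\in H^0(A)$ such that the divisor of $v$ is disjoint from its image under $\iota$.

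If $h_D(v,v')=0$ for all $D$, then the function $v'/v$ is $\iota$-invariant. It therefore has no pole, and it is constant. So the linear forms $h_D(v,\cdot)$ span the dual of $H^0(A)/\langle v\rangle$, which has dimension $n-1$.
\end{proof}

\begin{lem}\label{lem:compare}
There are a linear map $\gamma\colon K_{n-2,1}(\Gamma,L)^\vee\to H^0(Z(\cU)\otimes M)$ and injective maps
$$\psi_c\colon(\wedge^{n-3}V_c)^\vee\to H^0(P_c\otimes S(\cU)\otimes M)$$
such that, for every reduced $D\in|c|$, the maps $\gamma\circ\res_D^\vee$ and $\delta_{h_D}\circ\psi_c$ agree up to a nonzero scalar.
\end{lem}
\begin{proof}
\emph{The map $\gamma$.} For $A\in E$, take $v,v'\in H^0(A)$ and a basis $b_1,\dots,b_{n-1}$ of $H^0(L\otimes A^{-1})$. The quadrics
$$Q_{ij}=(vb_i)(v'b_j)-(vb_j)(v'b_i)$$
belong to $I_2$. Following \cite{GL}, set
$$z(v,v')=\sum_{i<j}(-1)^{i+j}\Big(\bigwedge_{l\ne i,j}vb_l\Big)\otimes Q_{ij}.$$
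This element lies in \eqref{eq:K}, because $(vb_i)Q_{jl}-(vb_j)Q_{il}+(vb_l)Q_{ij}=0$ in $\Sym^3V$. It depends linearly on $b_1\wedge\dots\wedge b_{n-1}$. It has bidegree $(n-2,1)$ in $(v,v')$, and it vanishes for $v'=v$.

The fibre of $Z(\cU)$ at $A$ is exactly the space of polynomials in $(v,v')$ with the last two properties. So $z$ is a section of $K_{n-2,1}(\Gamma,L)\otimes Z(\cU)\otimes M$, and this defines $\gamma$.

\smallskip
\emph{The map $\psi_c$.} For a basis $b'_1,\dots,b'_{n-3}$ of the fibre of $\cB_c$ at $A$, consider
$$z_c(v)=vb'_1\wedge\dots\wedge vb'_{n-3}\in\wedge^{n-3}V_c .$$
This is a section of $\wedge^{n-3}V_c\otimes S(\cU)\otimes\det\cB_c^\vee$. By \eqref{eq:det}, it defines $\psi_c$.

To prove injectivity, we show that the values of $z_c$ span $\wedge^{n-3}V_c$. Choose $2n-3$ points of $\Gamma$ whose evaluations form a basis of $V_c^\vee$. If $v$ is an equation of the sum of $n$ of them, then $z_c(v)$ generates the determinant of the space of sections vanishing at those $n$ points. These determinants form a basis of $\wedge^{n-3}V_c$.

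\smallskip
\emph{The identity.} Expanding the products gives
$$Q_{ij}(p,q)=h_D(v,v')\cdot\big(b_i(p)b_j(q)-b_i(q)b_j(p)\big).$$
Choose the basis so that $b_1,\dots,b_{n-3}$ are the products of $b'_1,\dots,b'_{n-3}$ with the equation of $D$. Then only the pair $(i,j)=(n-2,n-1)$ contributes to $\res_Dz(v,v')$. For this pair, the last factor above is the one which defines \eqref{eq:det}. So, up to a constant,
$$\res_Dz(v,v')=h_D(v,v')\,z_c(v).$$
Finally, $\delta_{h_D}$ sends a polynomial $f(v)$ to $h_D(v,v')f(v)$.
\end{proof}

\begin{theor}\label{thm:syz}
Let $\Gamma$, $L$ and $c_1,\dots,c_{2n-1}$ be general, and let $\rho_i$ be a general linear combination of the maps $\res_D$ with $D\in|c_i|$. Then
$$(\rho_i)\colon K_{n-2,1}(\Gamma,L)\to\bigoplus_{i=1}^{2n-1}\wedge^{n-3}V_{c_i}$$
is an isomorphism.
\end{theor}
\begin{proof}
We apply Theorem \ref{thm:main} with $(d,e)=(1,0)$, which satisfies its numerical hypothesis. The bundle $\cK=\bigoplus P_{c_i}$ is general of degree $0$. Replacing $L$ by $L(p-q)$ tensors $M$ with $\cA_p\otimes\cA_q^{-1}$ and changes neither $\cU$ nor $\cK$. So $M$ is general as well.

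Let $\fie_i\colon P_{c_i}\to\wedge^2\cU$ be general, and put $\fie=(\fie_i)$. Then $H^0(\delta_\fie\otimes M)$ is injective. By Lemma \ref{lem:span}, each $\fie_i$ is a linear combination of the $h_D$ with $D\in|c_i|$. By Lemma \ref{lem:compare}, there is a corresponding combination $\rho_i$ of the $\res_D$ with
$$\gamma\circ\rho_i^\vee=\delta_{\fie_i}\circ\psi_{c_i}.$$
Thus $\gamma\circ(\rho_i)^\vee=H^0(\delta_\fie\otimes M)\circ\bigoplus\psi_{c_i}$, which is injective. Hence $(\rho_i)$ is surjective, and it is bijective by \eqref{eq:betti}. Bijectivity is an open condition on the coefficients of the $\rho_i$.
\end{proof}

\subsection{The relation with the Prym--Green conjecture}
The next statement is conditional. It records the step which separates Theorem \ref{thm:syz} from the conjecture.

\begin{pro}\label{pro:PG}
Suppose that there are $\Gamma$, $L$ and disjoint reduced divisors $D_1,\dots,D_{2n-1}$ of degree two for which the map $(\res_{D_i})$ is injective. Then \eqref{eq:PG} holds for a general curve $C$ of genus $2n$ and a general $\eta\in\Pic^0C$. It also holds for a general curve of level $r$, for all large $r$.
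\end{pro}
\begin{proof}
Attach a smooth rational curve to $\Gamma$ along each $D_i=p_i+q_i$. The resulting nodal curve $C_0$ has genus $2n$. Extend $L$ to a line bundle $L_0$ of degree $1$ on each rational component. Then $\deg L_0=4n-2$, we have $H^0(C_0,L_0)=V$, and $H^1(C_0,L_0^{j})=0$ for $j\ge1$.

The quadrics vanishing on $C_0$ are the elements $Q\in I_2$ with $Q(p_i,q_i)=0$ for all $i$. By the description \eqref{eq:K}, applied to $C_0$, we get
$$K_{n-2,1}(C_0,L_0)=\bigcap_i\ker\res_{D_i}=0 .$$
The pair $(C_0,L_0)$ can be smoothed, so the first claim follows by semicontinuity.

For general $C$, the vanishing then fails only on a proper closed subvariety of $\Pic^0C$. The points of exact order $r$ become equidistributed as $r$ grows, so for large $r$ they do not all lie on it. The moduli space of curves of level $r$ is irreducible, and the second claim follows.
\end{proof}

\begin{rem}
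The morphisms $h_D$, for $D\in|c|$, form a curve which spans the projective space $\PP\operatorname{Hom}(P_c,\wedge^2\cU)\cong\PP^{n-2}$. Theorem \ref{thm:syz} shows that a determinant is nonzero on a product of $2n-1$ such spaces. The hypothesis of Proposition \ref{pro:PG} asks that it be nonzero on the product of the curves. The smoothing in Section \ref{sect:smooth} gives no control on where $\fie$ lies, and we leave this question open.
\end{rem}

\end{document}
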